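\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\cint}{c_{\mathrm{int}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title{Hypothesis Testing for Lipschitz Densities:\\ A Short Proof of the Local Minimax Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether a sample comes from a given Lipschitz density on $\R^d$, against Lipschitz alternatives separated from it in total variation. Balakrishnan and Wasserman showed that the critical radius is governed by a truncated $2/(3+d)$-norm of the null density. We give a short, self-contained proof of their theorem, valid for every sample size, every Lipschitz constant and unbounded support. Both bounds come from one function lying below the null density, whose integral is the critical radius up to constants, and from one dyadic partition. The test uses a single statistic, and its analysis rests on the Cauchy--Schwarz and Chebyshev inequalities. No theorem on multinomial testing, tail test, pruning or Poissonization is needed.
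\end{abstract}

\section{Introduction}

Goodness-of-fit testing asks whether data are compatible with a prescribed distribution. Given independent observations $Z_1,\ldots,Z_n$ with density $p$ on $\R^d$, and a known density $p_0$, we wish to distinguish
\begin{equation}\label{eq:test}
H_0: p=p_0 \qquad\text{versus}\qquad H_1: \|p-p_0\|_1\ge\epsilon .
\end{equation}
This cannot be done uniformly over all densities \cite{lecam,barron}, so we assume that $p$ and $p_0$ are Lipschitz. The minimax theory for a uniform null goes back to Ingster \cite{ingster,ingstersuslina}.

For other nulls, the smallest detectable $\epsilon$ depends strongly on $p_0$. Valiant and Valiant \cite{vv} described this dependence for multinomials. Balakrishnan and Wasserman \cite{bw} described it for Lipschitz densities, and their result is the subject of this paper. For the upper bound they construct an adaptive partition, prune it with a second algorithm, and apply the multinomial theorem of \cite{vv}, which combines a weighted $\chi^2$ test with a tail test. For the lower bound they perturb $p_0$ on a second partition.

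The other proof known to us is due to Chhor and Carpentier \cite{ccdens}. They obtain matching bounds in a wider setting that includes other norms and higher smoothness. They divide the space into a bulk and a tail, prove a lower bound for each, and combine a variable-bandwidth kernel test on the bulk with two further tests on the tail. We show that for the theorem of \cite{bw} one partition, one prior and one statistic suffice.

Section~\ref{sec:background} sets up the problem and explains where the simplification comes from. Section~\ref{sec:lipschitz} states the theorem and proves it, using no result from the papers cited. Section~\ref{sec:discussion} records two variants.

\section{Background and Problem Setup}\label{sec:background}

\subsection{Tests and critical radii}

Let $\Lip(L)$ be the set of probability densities on $\R^d$ that are $L$-Lipschitz for the Euclidean norm. The constant $L>0$ is arbitrary and may depend on $n$. We write $P$ and $P_0$ for the laws with densities $p$ and $p_0$, and $|A|$ for the Lebesgue measure of $A$.

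Fix $\alpha\in(0,1)$ and $\zeta\in(0,1-\alpha)$. A test $\phi$ is a measurable $\{0,1\}$-valued function of the sample, and it has level $\alpha$ if $P_0^n(\phi=1)\le\alpha$. For $p_0\in\Lip(L)$, the local minimax risk and the local critical radius are
\begin{align*}
R_n(p_0,\epsilon)&=\inf_{\phi\text{ of level }\alpha}\ \sup\big\{P^n(\phi=0):\ p\in\Lip(L),\ \|p-p_0\|_1\ge\epsilon\big\},\\
\epsilon_n(p_0)&=\inf\{\epsilon>0:\ R_n(p_0,\epsilon)\le\zeta\},
\end{align*}
where $\sup\emptyset=0$. The choice made in \cite{bw} is $\zeta=1/2$.

\subsection{Overview of the proof}

Three observations remove most of the work.
\begin{itemize}
\item {\bf One equation fixes all the parameters.} We cap $p_0$ by a multiple of $p_0^{2/(3+d)}$ to obtain a function $g$, choosing the multiple through the balance equation~\eqref{eq:balance}. The maximal dyadic cubes of diameter at most $g/L$ then serve for both bounds. We allow infinitely many cubes, so no algorithm has to terminate and nothing has to be pruned.
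\item {\bf The tail needs no test.} We measure separation by $\|p-p_0\|_1=2\int(p_0-p)_+$. The integrand is at most $p_0$. A region of small null probability therefore contributes little, however much mass the alternative puts there.
\item {\bf The weights are bounded.} The balance equation bounds the weights of our $\chi^2$ statistic by exactly the quantity that its variance requires. A triangle inequality in $\ell_2$ then takes the place of the analysis in \cite{vv}.
\end{itemize}

Several ingredients are borrowed. Bin widths given by a minimum of multiples of $p_0$ and $p_0^{2/(3+d)}$, dyadic splitting, and a comparison like the first part of our Lemma~\ref{lem:rate} all appear in \cite{bw}. Selecting maximal cubes is the classical Whitney construction \cite[Chapter VI]{stein}. The lower bound uses Ingster's second moment method with bumps of varying width, as in \cite{bw}. Our weights are comparable to a multiple of the $2/3$-power weights of \cite{vv}. Sample splitting is used for local testing in \cite{ccmult,ccdens}, and the variance calculation is a weighted form of the usual one for $\ell_2$ tests, as in \cite{cdvv}.

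\section{Testing Lipschitz Densities}\label{sec:lipschitz}

Let $\gamma=2/(3+d)$. For $\sigma>0$ define the truncated $T$-functional of \cite{bw} and the associated rate by
\[
T_\sigma(p_0)=\inf_{B:\,P_0(B)\ge1-\sigma}\Big(\int_Bp_0^\gamma\Big)^{1/\gamma},
\qquad
F(\sigma)=\Big(\frac{L^{d/2}\,T_\sigma(p_0)}{n}\Big)^{\frac{2}{4+d}} .
\]
The function $F$ is finite and non-increasing, and it vanishes for $\sigma\ge1$. For $a>0$ put
\[
u_n(a)=\inf\{u>0:\ u\ge F(au)\}.
\]
Since $u-F(au)$ is strictly increasing in $u$, any solution of the critical equation $u=F(au)$ equals $u_n(a)$. The lower and upper radii $v_n(p_0)$ and $w_n(p_0)$ of \cite{bw} are thus $u_n(a)$ for two particular constants $a$.

\begin{theorem}\label{thm:main}
Fix $a>0$. For all $n\ge1$, $L>0$ and $p_0\in\Lip(L)$,
\[
\epsilon_n(p_0)\le C\,u_n(a).
\]
If in addition $p_0\in\Lip(\cint L)$ for a constant $0\le\cint<1$, then
\[
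\epsilon_n(p_0)\ge c\,u_n(a).
\]
The constants $c,C>0$ depend only on $a,d,\alpha,\zeta$ and, in the case of $c$, on $\cint$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Applying the result with the two values of $a$ just mentioned gives the main theorem of \cite{bw} (Theorem~5 in the June 2017 arXiv version). As there, $d$ and the error probabilities are treated as constants. Example~\ref{ex:tent} shows that $c$ must depend on $\cint$.
\item Since $a$ is arbitrary, the two bounds of \cite{bw} agree up to constants for every null; see~\eqref{eq:un}. The corresponding fact for multinomials was observed in \cite{ccmult}.
\end{itemize}

The proof is organized around one function. For $t>0$ let
\[
g_t=\min\{p_0,\ t^{1-\gamma}p_0^\gamma\}.
\]
The integral $\int g_t$ lies in $(0,1]$, is non-decreasing in $t$, and is continuous by dominated convergence. Hence there is a unique $t>0$ with
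\begin{equation}\label{eq:balance}
n^2\,t^{d+1}\int g_t=L^d .
\end{equation}
We fix this $t$ and write
\[
g=g_t,\qquad r=\int g .
\]
We will show that $u_n(a)$ and $\epsilon_n(p_0)$ are both of order $r$.

To motivate these choices, consider bumps of height $g\le p_0$ and width $g/L$, added to $p_0$ with random signs. They move $p_0$ by about $\int g$ in $L_1$, and their detectability is measured by $n^2L^{-d}\int g^{d+4}/p_0^2$. The functions $g_t$ minimize the second quantity given the first, and \eqref{eq:balance} keeps it at most one.

\subsection{Examples}

The examples are not used in the proof. In the first two, $p_0$ and $L$ are fixed and $n\to\infty$, so that $t\to0$.

\begin{example}[Light tails]
If $I=\int p_0^\gamma$ is finite, then $r\sim It^{1-\gamma}$ by monotone convergence. Equation~\eqref{eq:balance} gives $r\sim(L^{d/2}I^{1/\gamma}/n)^{2/(4+d)}$.
\end{example}

\begin{example}[Heavy tails]
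If $d=1$ and $p_0(x)\asymp(1+|x|)^{-1-\nu}$ with $0<\nu<1$, then $r\asymp t^{\nu/(1+\nu)}$. Hence $r\asymp n^{-2\nu/(2+3\nu)}$, the rate found in \cite{bw} for Pareto tails.
\end{example}

\begin{example}[A null near the boundary]\label{ex:tent}
Let $d=1$ and $p_0(x)=(1-|x|)_+$, a null singled out in \cite{ccdens}. Take $L=1+\delta$ with $0\le\delta\le n^{-1/2}$. For $p\in\Lip(L)$, the function $p(x)-p_0(x)+\delta|x|$ is non-increasing on $[-1,0]$ and non-decreasing on $[0,1]$. It is therefore negative exactly on an interval $B$, possibly empty, and $\int(p_0-p)_+\le P_0(B)-P(B)+\delta$. The Kolmogorov--Smirnov test then gives $\epsilon_n(p_0)=O(n^{-1/2})$, whereas $r\asymp n^{-2/5}$. So the lower bound cannot hold uniformly in $\cint$.
\end{example}

\subsection{The function $g$ and its partition}

We first relate $r$ to the $T$-functional. We use repeatedly that $(1-\gamma)/\gamma=(d+1)/2$.

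\begin{lemma}\label{lem:rate}
We have $F(r)\le r\le2F(r/2)$. Consequently, for every $a>0$,
\begin{equation}\label{eq:un}
\tfrac12\min\{1,1/a\}\,r\ \le\ u_n(a)\ \le\ \max\{1,1/a\}\,r .
\end{equation}
\end{lemma}

\begin{proof}
On $B=\{p_0\ge t\}$ we have $g=t^{1-\gamma}p_0^\gamma$, and off $B$ we have $g=p_0$. Thus $P_0(B^c)\le r$ and $t^{1-\gamma}\int_Bp_0^\gamma\le r$. In the other direction, every set $B$ with $P_0(B^c)\le r/2$ satisfies $r\le r/2+t^{1-\gamma}\int_Bp_0^\gamma$. Together these give
\[
t^{1-\gamma}\,T_r^\gamma(p_0)\le r\le2\,t^{1-\gamma}\,T_{r/2}^\gamma(p_0).
\]
Raise this to the power $1/\gamma$ and substitute $t^{(d+1)/2}=L^{d/2}/(n\sqrt r)$ to get
\[
L^{d/2}\,T_r(p_0)/n\ \le\ r^{(4+d)/2}\ \le\ 2^{(3+d)/2}L^{d/2}\,T_{r/2}(p_0)/n ,
\]
which proves the first claim. If $u\ge\max\{1,1/a\}r$, then $F(au)\le F(r)\le r\le u$. If $u<\frac12\min\{1,1/a\}r$, then $F(au)\ge F(r/2)\ge r/2>u$. This proves~\eqref{eq:un}.
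\end{proof}

The next lemma contains all the geometry that we need. Put $K=4^{d+1}d^{d/2}$.

\begin{lemma}\label{lem:cubes}
The set $\{p_0>0\}$ is a disjoint union of countably many cubes $A_1,A_2,\ldots$ with the following property. Let
\[
h_j=L\diam(A_j),\qquad \rho_j=h_j|A_j|,\qquad \lambda_j=n^2r\rho_j .
\]
Then, everywhere on $A_j$,
\begin{equation}\label{eq:cube}
h_j\le g\le4h_j\qquad\text{and}\qquad\lambda_j\le(p_0/g)^2\le\max\{1,K\lambda_j\}.
\end{equation}
In particular, $r/4\le\sum_j\rho_j\le r$.
\end{lemma}

\begin{proof}
The map $y\mapsto\min\{y,t^{1-\gamma}y^\gamma\}$ is $1$-Lipschitz on $[0,\infty)$, so $g$ is $L$-Lipschitz. Call a half-open dyadic cube $A$ \emph{admissible} if $g\ge L\diam(A)$ throughout $A$. Such a cube lies in $\{p_0>0\}$. If $p_0(x)>0$, then all sufficiently small dyadic cubes containing $x$ are admissible and all sufficiently large ones are not. Two dyadic cubes are nested or disjoint, so the maximal admissible cubes $A_j$ partition $\{p_0>0\}$.

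By admissibility, $g\ge h_j$ on $A_j$. The parent of $A_j$ has twice its diameter and is not admissible, so it contains a point where $g<2h_j$. Hence $g\le4h_j$ on $A_j$. Integrating these two bounds gives the statement about $\sum_j\rho_j$.

Considering the cases $p_0<t$ and $p_0\ge t$ separately, we find that on $\{p_0>0\}$
\[
(p_0/g)^2=\max\{1,(g/t)^{d+1}\}.
\]
By~\eqref{eq:balance}, $(h_j/t)^{d+1}=n^2r\,h_j\diam(A_j)^d=d^{d/2}\lambda_j$. So $(g/t)^{d+1}$ lies between $\lambda_j$ and $K\lambda_j$ on $A_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By~\eqref{eq:un}, it suffices to prove both bounds with $r$ in place of $u_n(a)$.

\subsubsection{Proof of the lower bound}

{\bf The alternatives.} Cut $A_j$ across its first axis into two congruent boxes $A_j^+$ and $A_j^-$, and set
\[
\psi_j(x)=L\dist(x,\R^d\setminus A_j^+)-L\dist(x,\R^d\setminus A_j^-).
\]
This function vanishes off $A_j$, integrates to zero, and satisfies $|\psi_j|\le h_j\le g\le p_0$ on $A_j$. By scaling, $\int|\psi_j|=b\rho_j$ for a constant $b>0$ that depends only on $d$.

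For signs $\eta_j\in\{-1,1\}$ let $f_\eta=\sum_j\eta_j\psi_j$. If $x$ and $y$ lie in the same box, then $|f_\eta(x)-f_\eta(y)|\le L\|x-y\|$. Otherwise each of $|f_\eta(x)|$ and $|f_\eta(y)|$ is at most $L\|x-y\|$. Hence $f_\eta$ is $2L$-Lipschitz. Define
\[
p_\eta=p_0+\kappa f_\eta,\qquad\kappa=\tfrac12\min\{1-\cint,\ 1-\alpha-\zeta\}.
\]
Each $p_\eta$ belongs to $\Lip(L)$, vanishes where $p_0$ does, and satisfies $\|p_\eta-p_0\|_1=\kappa b\sum_j\rho_j\ge\kappa br/4$.

\medskip\noindent{\bf The likelihood ratio.} Take the signs independent and uniform, and let $W=\E_\eta\prod_{i=1}^np_\eta(Z_i)/p_0(Z_i)$. Put $\beta_j=\kappa^2\int_{A_j}\psi_j^2/p_0$. Since $\psi_j^2\le h_jg$ and $g/p_0\le\min\{1,\lambda_j^{-1/2}\}$ on $A_j$, we have $\beta_j\le\kappa^2\rho_j\min\{1,\lambda_j^{-1/2}\}$. Thus $\sum_j\beta_j$ is finite, and
\[
n^2\sum_j\beta_j^2\le\kappa^4\sum_j\frac{n^2\rho_j^2}{\lambda_j}=\frac{\kappa^4}{r}\sum_j\rho_j\le\kappa^4 .
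\]
Let $\eta'$ be an independent copy of $\eta$. The $\psi_j$ live on disjoint cubes and integrate to zero, so $\int p_\eta p_{\eta'}/p_0=1+\sum_j\eta_j\eta_j'\beta_j$. Writing $\E_0$ for expectation under the null, and using $1+x\le e^x$ and $\cosh x\le e^{x^2/2}$, we obtain
\[
\E_0W^2=\E_{\eta,\eta'}\Big(1+\sum_j\eta_j\eta'_j\beta_j\Big)^n\le\prod_j\cosh(n\beta_j)\le e^{\kappa^4/2}\le1+\kappa^4 .
\]
As $\E_0W=1$, it follows that $\E_0|W-1|\le\kappa^2$. Every test $\phi$ of level $\alpha$ therefore satisfies
\[
\sup_\eta P_\eta^n(\phi=0)\ge\E_0[W(1-\phi)]\ge1-\alpha-\kappa^2>\zeta .
\]
Hence $\epsilon_n(p_0)\ge\kappa br/4$. \qed

\subsubsection{Proof of the upper bound}

Let $J=\{j:K\lambda_j\ge1\}$. This set is finite because $\sum_j\lambda_j\le n^2r^2$. By~\eqref{eq:cube}, $p_0=g$ on every cube with $j\notin J$. For $p\in\Lip(L)$ write
\[
q_j=P_0(A_j),\qquad\pi_j=P(A_j),\qquad\Delta_j=\pi_j-q_j,\qquad D=\sum_{j\in J}\frac{\Delta_j^2}{\rho_j}.
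\]
From now on all sums are over $j\in J$. We will show that $\epsilon_n(p_0)\le(2M+4)r$, where $M=72\sqrt K/(\alpha\zeta)$.

The case $n=1$ is trivial. If $J$ is empty then $r=1$, and otherwise $1\le K\lambda_j\le Kr^2$ for some $j$. Either way $(2M+4)r>2$, so there are no alternatives at that distance. We therefore assume $n\ge2$.

\medskip\noindent{\bf Separation.} If $j\notin J$, then $(p_0-p)_+\le p_0=g$ on $A_j$. If $j\in J$, then on $A_j$ the $2L$-Lipschitz function $p-p_0$ is within $2h_j\le2g$ of its average $\Delta_j/|A_j|$. Off the cubes, $(p_0-p)_+=0$. Integrating and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:sep}
\tfrac12\|p-p_0\|_1=\int(p_0-p)_+\le\sum|\Delta_j|+2r\le\sqrt{rD}+2r .
\end{equation}

\medskip\noindent{\bf The statistic.} Take two disjoint subsamples of size $m=\lfloor n/2\rfloor\ge n/3$. Let $\hat\pi_j$ and $\hat\pi_j'$ be the fractions of these subsamples that fall in $A_j$. Define
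\[
S=\sum\frac{(\hat\pi_j-q_j)(\hat\pi'_j-q_j)}{\rho_j},\qquad\phi=\mathbb{I}\big(S>12\,r\sqrt{K/\alpha}\big).
\]
With $\xi_j=\hat\pi_j-\pi_j$ and $\xi'_j=\hat\pi'_j-\pi_j$, we have
\[
S-D=\sum\frac{\Delta_j\xi_j}{\rho_j}+\sum\frac{\Delta_j\xi'_j}{\rho_j}+\sum\frac{\xi_j\xi'_j}{\rho_j}.
\]
The vectors $\xi$ and $\xi'$ are independent and centered, so the three terms are centered and uncorrelated. In particular $\E S=D$. Because the cubes are disjoint, $\E(\sum y_j\xi_j)^2\le m^{-1}\sum y_j^2\pi_j$ for any real numbers $y_j$, and likewise for $\xi'$. Apply this to each term, conditioning on $\xi'$ in the third and then using $\E\xi_j'^2\le\pi_j/m$. This gives
\begin{equation}\label{eq:var}
\Var S\le\frac2m\sum\frac{\pi_j\Delta_j^2}{\rho_j^2}+\frac1{m^2}\sum\frac{\pi_j^2}{\rho_j^2}\le2VD+V^2,
\qquad\text{where } V=\frac1m\Big(\sum\frac{\pi_j^2}{\rho_j^2}\Big)^{1/2}.
\end{equation}
The last inequality holds because $\pi_j/(m\rho_j)\le V$ for each $j\in J$.

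It remains to bound $V$. For $j\in J$, \eqref{eq:cube} gives $q_j\le4\rho_j\sqrt{K\lambda_j}$, and the definition of $J$ gives $1/\rho_j\le Kn^2r$. Hence
\[
\sum\frac{q_j^2}{\rho_j^2}\le16Kn^2r^2\qquad\text{and}\qquad\sum\frac{\Delta_j^2}{\rho_j^2}\le Kn^2rD .
\]
Since $\pi_j=q_j+\Delta_j$, the triangle inequality in $\ell_2$ yields
\begin{equation}\label{eq:V}
V\le3\sqrt K\,\big(4r+\sqrt{rD}\big).
\end{equation}

\medskip\noindent{\bf Size and power.} Under the null $D=0$, so $\E S=0$ and $\Var S\le144Kr^2$ by \eqref{eq:var} and~\eqref{eq:V}. By Chebyshev's inequality, $\phi$ has level $\alpha$.

Now suppose that $\|p-p_0\|_1\ge(2M+4)r$. Then $D\ge M^2r$ by~\eqref{eq:sep}. The threshold of the test is at most $Mr/6\le D/2$, and \eqref{eq:V} gives
\[
\frac VD\le3\sqrt K\Big(\frac4{M^2}+\frac1M\Big)\le\frac{6\sqrt K}M\le\frac\zeta{12}.
\]
By Chebyshev's inequality and~\eqref{eq:var},
\[
P^n(\phi=0)\le P^n(S\le D/2)\le\frac{8V}D+\frac{4V^2}{D^2}\le\zeta .
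\]
Hence $\epsilon_n(p_0)\le(2M+4)r$, and the theorem is proved. \qed

\section{Discussion}\label{sec:discussion}

The proof identifies the critical radius, up to constants, as the integral of the function $g$ determined by~\eqref{eq:balance}. The test depends on $p_0$, $L$, $n$ and $\alpha$, but not on the separation to be detected. Two variants follow with only small changes.

First, the domain may be restricted. Requiring all densities to vanish outside a given set changes nothing, because the alternatives $p_\eta$ vanish where $p_0$ does. One may instead consider densities that are defined and Lipschitz only on $[0,\infty)^d$, or only on $[0,1)^d$ with $L\ge1$. This accommodates the uniform and, after a translation, the Pareto examples of \cite{bw}. We then use only the dyadic cubes inside the domain. The one new case in Lemma~\ref{lem:cubes} arises when $[0,1)^d$ is itself admissible and so has no parent. In that case $g\le\int g+L\sqrt d\le2L\sqrt d$, so the bound $g\le4h_j$ still holds.

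Second, the journal version of \cite{bw} treats H\"older densities with exponent $0<s\le1$. For these, measure distances and diameters in the metric $\|x-y\|^s$, and replace $d$ by $d/s$ in $\gamma$, in $F$ and in~\eqref{eq:balance}. The parent of a cube has at most twice its diameter in this metric, and Lemma~\ref{lem:cubes} holds with $K=4^{d/s+1}d^{d/2}$. The rest of the proof is unchanged. It gives Theorem~\ref{thm:main} with constants depending also on $s$, and with
\[
\gamma=\frac{2s}{3s+d},\qquad F(\sigma)=\Big(\frac{L^{d/(2s)}\,T_\sigma(p_0)}n\Big)^{\frac{2s}{4s+d}} .
\]

The argument does not cover exponents $s>1$, where cell averages are too coarse. Nor does it cover other norms, for which the one-sided identity in~\eqref{eq:sep} is unavailable. For results in those settings see \cite{ccdens}.

\begin{thebibliography}{10}

\bibitem{bw}
S.~Balakrishnan and L.~Wasserman.
Hypothesis testing for densities and high-dimensional multinomials: Sharp local minimax rates.
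\emph{Annals of Statistics}, 47(4):1893--1927, 2019. First version: arXiv:1706.10003, 2017.

\bibitem{barron}
A.~R. Barron.
Uniformly powerful goodness of fit tests.
\emph{Annals of Statistics}, 17(1):107--124, 1989.

\bibitem{cdvv}
S.-O. Chan, I.~Diakonikolas, G.~Valiant and P.~Valiant.
Optimal algorithms for testing closeness of discrete distributions.
In \emph{Proceedings of the ACM--SIAM Symposium on Discrete Algorithms}, 2014.

\bibitem{ccmult}
J.~Chhor and A.~Carpentier.
Sharp local minimax rates for goodness-of-fit testing in multivariate binomial and Poisson families and in multinomials.
arXiv:2012.13766, 2020.

\bibitem{ccdens}
J.~Chhor and A.~Carpentier.
Local goodness-of-fit testing for H\"older-continuous densities: Minimax rates.
arXiv:2109.04346, 2021.

\bibitem{ingster}
Yu.~I. Ingster.
Minimax testing of nonparametric hypotheses on a distribution density in the $L_p$ metrics.
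\emph{Theory of Probability and its Applications}, 31(2):333--337, 1987.

\bibitem{ingstersuslina}
Yu.~I. Ingster and I.~A. Suslina.
\emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}.
Springer, 2003.

\bibitem{lecam}
L.~Le~Cam.
Convergence of estimates under dimensionality restrictions.
\emph{Annals of Statistics}, 1(1):38--53, 1973.

\bibitem{stein}
E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\bibitem{vv}
G.~Valiant and P.~Valiant.
An automatic inequality prover and instance optimal identity testing.
\emph{SIAM Journal on Computing}, 46(1):429--455, 2017.

\end{thebibliography}

\end{document}
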